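\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\title{Exactly gauge invariant Weyl scalars for space-times near spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a conformally invariant foliation by 2-spheres of any space-time close to a spherically symmetric one with non-zero Weyl tensor. The foliation makes all five Newman-Penrose Weyl scalars gauge invariant, for both parities and at finite amplitude. Their non-spherical parts, together with certain components of the Cotton tensor, bound the distance of the metric from spherical symmetry, except on a family of backgrounds that we determine exactly.
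\end{abstract}
\maketitle

\section{Introduction}

Two arbitrary choices are made when the curvature of a perturbed space-time is compared with that of a background. The points of the two manifolds must be identified, and a null tetrad must be selected. Stewart and Walker \cite{SW} showed that on a type-$D$ background, the linearized Weyl scalars $\delta\Psi_0$ and $\delta\Psi_4$ depend on neither choice. Nolan \cite{nolan} proved that for odd parity linear perturbations of a spherically symmetric space-time, a suitable class of tetrads makes all five scalars gauge invariant. He expressed them in terms of the metric invariants of Gerlach and Sengupta (GS) \cite{GS}, and showed that they determine these invariants for multipoles $\ell\geq2$. He also found that the argument does not extend to even parity. Since the parities mix at second order, it is confined to linear theory.

Later work has gone further in several directions. For $\ell\geq 2$, the gauge invariant linearized Weyl tensor of either parity can be defined by transforming to the Regge-Wheeler (RW) gauge \cite{RW}; a thorough treatment with matter is given by Pere\~niguez \cite{per}. Brizuela, Mart\'in-Garc\'ia and Mena Marug\'an \cite{BMM} carried the RW construction to higher orders, and showed that its failure for $\ell=0,1$ then spreads to higher multipoles. A prescription for these modes on a Schwarzschild background has been proposed by Nakamura \cite{nak}. Complete sets of local linear invariants are known for black hole and cosmological backgrounds \cite{AB,khav}. All of these results are perturbative. At the exact level, Ferrando and S\'aez \cite{FS} characterized spherical symmetry by tensor equations, and Klainerman and Szeftel \cite{KS} constructed intrinsically defined spheres in the far region of vacuum perturbations of Kerr (see also \cite{FGW}).

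Our aim is to remove the restrictions to odd parity and to linear order from the result of \cite{nolan}. We assume that the background Weyl tensor does not vanish in the region considered. No field equations are imposed, and the region may contain horizons and trapped surfaces. We show that every nearby metric has a canonical foliation by spheres, and hence canonical Weyl scalars (Proposition~1). The foliation depends only on the conformal class of the metric. It is an exact form of the RW gauge which includes the dipoles. At first order we find precisely which perturbations the scalars detect (Proposition~2). We then prove a nonlinear counterpart of Nolan's inversion: the distance from spherical symmetry is bounded by the non-spherical Weyl scalars and a part of the Cotton tensor (Proposition~3). This holds if and only if the background is not conformal to $AdS_2\times S^2$ with one of a discrete set of curvature ratios.

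Two ideas are taken from \cite{KS}: the use of a centred conformal parametrization to define harmonics on a sphere, and the use of a Weyl component to fix $\ell=1$ displacements. The conditions imposed there involve the expansions and the mass aspect, and are not conformally invariant. Ours involve only the shears and the Weyl tensor.

We use signature $(-+++)$ and take the sectional curvature of the unit sphere to be $R_{1212}=1$. Metrics are smooth, and $C$ without indices or arguments denotes a constant.

\section{Gerlach-Sengupta and conformal variables}

Let the background be $M^2\times S^2$, with metric
\begin{equation}
\bar g=g_{AB}dx^Adx^B+r^2\gamma_{ab}dy^ady^b=r^2(\bar q+\gamma),\qquad r>0 .
\end{equation}
Here $\gamma$ is the unit round metric, with connection $D$, Laplacian $\Delta$ and area form $\omega_{ab}$. We regard $S^2$ as a subset of $\mathbb{R}^3$ with Cartesian co-ordinates $y^i$, and write $\av{\cdot}$ for the average over $S^2$. Capital indices on perturbations are moved with $\bar q=r^{-2}g_{AB}dx^Adx^B$, whose connection is $\nabla_A$ and whose Gaussian curvature is $K$. The only non-zero background Weyl scalar is $\bar\Psi_2$, and
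\begin{equation}
\bar w:=-2r^2\bar\Psi_2=\tfrac13(1+K).
\end{equation}
For the Schwarzschild metric of mass $M$, $\bar w=2M/r$.

Let $Y$ be a spherical harmonic with $\Delta Y=-LY$, $L=\ell(\ell+1)$. The even harmonics are $Y$, $Y_a=D_aY$ and $Z_{ab}=D_aY_b+\frac12LY\gamma_{ab}$. The odd ones are $S_a=\omega_a{}^bY_b$ and $S_{ab}=D_{(a}S_{b)}$. They satisfy
\begin{equation}
D^bZ_{ab}=-\tfrac12(L-2)Y_a,\quad D^bS_{ab}=-\tfrac12(L-2)S_a,\quad D^aS_a=0,\quad \omega^{ab}D_aS_b=LY. \label{harm}
\end{equation}
For $\ell\geq2$, a metric perturbation has a unique representative of the form
\begin{equation}
\delta g_{AB}=k_{AB}Y,\qquad \delta g_{Aa}=k_AS_a,\qquad \delta g_{ab}=r^2kY\gamma_{ab}. \label{rw}
\end{equation}
This is the RW gauge, and $k_{AB},k_A,k$ are the GS invariants \cite{GS}.

We will work with metrics of the form
\begin{equation}
g=\Omega^2\hat g,\qquad \hat g=q_{AB}dx^Adx^B+\gamma_{ab}(dy^a+b^a_Adx^A)(dy^b+b^b_Bdx^B), \label{nf}
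\end{equation}
where $\Omega$, $q_{AB}$ and $b_A^a$ depend on all four co-ordinates. The vectors $E_A=\partial_A-b_A^a\partial_a$ are normal to the spheres of constant $x$, and $\hat g(E_A,E_B)=q_{AB}$. A linear perturbation within this class is written as
\begin{equation}
\delta q_{AB}=p_{AB}Y,\qquad b_{Aa}=e_AY_a+o_AS_a,\qquad \delta\ln\Omega=\phi Y . \label{modes}
\end{equation}
We put $p=p^A{}_A$ and $(de)_{AB}=\nabla_Ae_B-\nabla_Be_A$, and define $do$ likewise. The perturbation (\ref{rw}) corresponds to
\begin{equation}
p_{AB}=r^{-2}(k_{AB}-kg_{AB}),\qquad e_A=0,\qquad o_A=r^{-2}k_A,\qquad \phi=k/2 . \label{dict}
\end{equation}

\section{Invariant spheres, null tetrads and Weyl scalars}

Let $g$ be any metric close to $\bar g$. Let $F=(F_M,F_S):S^2\to M^2\times S^2$ be a spacelike embedding close to $\iota_x:y\mapsto(x,y)$. Define
\[
\Omega^2=\tfrac12\gamma^{ab}g(\partial_aF,\partial_bF),\qquad \Sigma_{ab}=\Omega^{-2}g(\partial_aF,\partial_bF)-\gamma_{ab}.
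\]
Choose future directed null normals $l,n$, close in direction to those of the background, with $g(l,n)=-\Omega^2$. Under the boost $l\to e^\lambda l$, $n\to e^{-\lambda}n$, the 1-form
\[
\zeta_a=\tfrac12\Omega^{-2}\left[g(l,\nabla_an)-g(n,\nabla_al)\right]
\]
changes by $D_a\lambda$. We impose $D^a\zeta_a=0$, which fixes $l$ and $n$ up to a boost that is constant on the sphere.

For $\nu=l$ or $n$, we then define the following tensors on $S^2$:
\begin{align*}
\sigma_{ab}(\nu)&=\Omega^{-2}\,[g(\nabla_a\nu,\partial_bF)]^{TF}, &
\alpha_{ab}(\nu)&=\Omega^{-2}\,[C(\nu,\partial_aF,\nu,\partial_bF)]^{TF},\\
\beta_a(\nu)&=\Omega^{-2}\gamma^{bc}C(\nu,\partial_bF,\partial_aF,\partial_cF), &
w&=\Omega^{-2}C(F_1,F_2,F_1,F_2),\\
w^*&=\Omega^{-2}C(l,n,F_1,F_2).
\end{align*}
Here $C(\cdot,\cdot,\cdot,\cdot)$ is the Weyl tensor and $TF$ is the $\gamma$-trace-free part. The vectors $F_1,F_2$ are the images of an oriented $\gamma$-orthonormal frame.

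If $\Sigma_{ab}=0$, put $m=(F_1+iF_2)/\sqrt2$. Then $\Omega^{-1}(l,n,m,\bar m)$ is a null tetrad. Its Weyl scalars are $\Psi_I=\Omega^{-2}\hat\Psi_I$, where
\begin{equation}
\begin{gathered}
\hat\Psi_0=\alpha_{ab}(l)m^am^b,\qquad \hat\Psi_1=-\beta_a(l)m^a,\qquad \hat\Psi_2=\tfrac12(-w+iw^*),\\
\hat\Psi_3=-\beta_a(n)\bar m^a,\qquad \hat\Psi_4=\alpha_{ab}(n)\bar m^a\bar m^b .
\end{gathered}\label{psi}
\end{equation}

\begin{definition}
The embedding $F$ is an RW sphere if, for both $\nu=l$ and $\nu=n$,
\begin{equation}
\Sigma_{ab}=0,\qquad D^aD^b\sigma_{ab}(\nu)=0,\qquad \av{\beta_a(\nu)D^ay^i}=0,\qquad \av{wy^i}=0 . \label{cond}
\end{equation}
\end{definition}

Thus the parametrization is conformal, the two shears have no even part, and the Weyl tensor has no even dipole. The symmetry spheres $\iota_x$ of the background satisfy these conditions.

\begin{lemma}
Let $F$ be an RW sphere for $g$. Then so is $F\circ Q$ for each $Q\in SO(3)$. Moreover, for any diffeomorphism $\chi$ and function $\rho$, $\chi^{-1}\circ F$ is an RW sphere for $e^{2\rho}\chi^*g$, with the same $\hat\Psi_I$.
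\end{lemma}

\pf The statements about $Q$ and $\chi$ follow from the covariance of the definitions. Under $g\to e^{2\rho}g$, keep the vectors $l,n$ fixed. Then $\Omega^2$ and $C_{\mu\nu\rho\sigma}$ are both multiplied by $e^{2\rho}$, so $\Sigma,\alpha,\beta,w,w^*$ are unchanged. The two terms in $\zeta_a$ change by equal amounts, which cancel. Finally, $\sigma_{ab}(\nu)$ changes by $\nu(\rho)\Sigma_{ab}=0$. \qed

The next lemma contains all the curvature calculations needed for the Weyl scalars.

\begin{lemma}
For the perturbation (\ref{modes}), the spheres of constant $x$ have
\begin{align}
\delta\sigma_{ab}(\nu)&=-\nu^A(e_AZ_{ab}+o_AS_{ab}),\label{ds}\\
\delta\alpha_{ab}(\nu)&=\nu^A\nu^B\left[(\nabla_Ae_B-\tfrac12p_{AB})Z_{ab}+\nabla_Ao_B\,S_{ab}\right],\label{da}\\
\delta\beta_a(\nu)&=\nu^A(B^E_AY_a+B^O_AS_a),\label{db}\\
\delta w&=WY,\qquad \delta w^*=-\tfrac12L\,l^An^B(do)_{AB}\,Y,\label{dw}
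\end{align}
where
\begin{align}
4B^O_A&=(L-2)o_A-\nabla^B(do)_{AB},\label{BO}\\
4B^E_A&=-2e_A-\nabla^B(de)_{AB}+\nabla_Ap-\nabla^Bp_{AB},\label{BE}\\
6W&=\nabla^A\nabla^Bp_{AB}-\nabla^A\nabla_Ap-(K+\tfrac12L)p+L\nabla^Ae_A.\label{W}
\end{align}
\end{lemma}

\pf By conformal invariance we may take $\Omega=1$, so that the background is the product $\bar q+\gamma$. Put $\theta_{Aab}=\frac12(D_ab_{Ab}+D_bb_{Aa})$. Since $(\mathcal{L}_{E_A}\hat g)_{ab}=-2\theta_{Aab}$, we have (\ref{ds}).

For a perturbation $h_{\mu\nu}$,
\[
2\delta R_{\mu\nu\rho\sigma}=\nabla_\rho\nabla_\nu h_{\mu\sigma}+\nabla_\sigma\nabla_\mu h_{\nu\rho}-\nabla_\rho\nabla_\mu h_{\nu\sigma}-\nabla_\sigma\nabla_\nu h_{\mu\rho}+h_{\mu\lambda}R^\lambda{}_{\nu\rho\sigma}-h_{\nu\lambda}R^\lambda{}_{\mu\rho\sigma}.
\]
We insert $h_{AB}=\delta q_{AB}$, $h_{Aa}=b_{Aa}$, $h_{ab}=0$, and take components in the frame $(E_A,\partial_a)$. The change of frame adds $-b_A^eR_{ebcd}$ to $\delta R_{Abcd}$ and affects no other type of component. With $f_{ABa}=\nabla_Ab_{Ba}-\nabla_Bb_{Aa}$, the result is
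\begin{align*}
\delta R_{abcd}&=0,\\
\delta R_{Abcd}&=D_c\theta_{Abd}-D_d\theta_{Abc},\\
2\delta R_{AaBb}&=\nabla_BD_ab_{Ab}+\nabla_AD_bb_{Ba}-D_aD_b\delta q_{AB},\\
2\delta R_{ABab}&=D_bf_{ABa}-D_af_{ABb},\\
2\delta R_{ABaC}&=\nabla_Cf_{ABa}-D_a(\nabla_A\delta q_{BC}-\nabla_B\delta q_{AC}).
\end{align*}
The sectional curvature $K_h$ of the normal plane varies as the Gaussian curvature of $q$:
\[
2\delta K_h=(\nabla^A\nabla^Bp_{AB}-\nabla^A\nabla_Ap-Kp)Y.
\]
The Ricci terms in the Weyl tensor do not contribute to $\alpha$ or $w^*$. For the other components, they give
\[
\beta_a(\nu)=\tfrac12\nu^A(\gamma^{bc}R_{Abac}-q^{BC}R_{ABaC}),\qquad
w=\tfrac13(R_{1212}+K_h)-\tfrac16q^{AB}\gamma^{ab}R_{AaBb}.
\]
By (\ref{harm}),
\[
\gamma^{bc}\delta R_{Abac}=D_a\theta_{Ab}{}^b-D^b\theta_{Aab}=-e_AY_a+\tfrac12(L-2)o_AS_a.
\]
Substitution yields (\ref{da})--(\ref{W}). \qed

Consider in particular the displacement $\xi^AY\partial_A$ of the product metric. It has $p_{AB}=2\nabla_{(A}\xi_{B)}$ and $e_A=\xi_A$. Using $\nabla^B\nabla_A\xi_B-\nabla_A\nabla^B\xi_B=K\xi_A$, we find
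\begin{equation}
\delta\sigma_{ab}(\nu)=-\nu^A\xi_AZ_{ab},\qquad B^E_A=-\tfrac32\bar w\,\xi_A,\qquad W=\xi^A\partial_A\bar w. \label{disp}
\end{equation}
So the shear responds to displacements with $\ell\geq2$, and when $\bar w\ne0$ the Weyl tensor responds to those with $\ell=1$. This leads to our first main result.

Fix a closed rectangle $\R\subset M^2$ in null co-ordinates $(u,v)$, and a compact neighbourhood $\mathcal{U}$ of $\R\times S^2$.

\begin{prop}
Suppose that $\bar\Psi_2\neq0$ on $\R$. There are $\varepsilon,\varepsilon'>0$ such that the following hold for every metric $g$ with $\|g-\bar g\|_{C^6(\mathcal{U})}<\varepsilon$.
\begin{enumerate}
\item For each $x\in\R$, there is an RW sphere $F_x$ with $\av{(F_x)_M}=x$ within distance $\varepsilon'$ of $\iota_x$ in the Sobolev space $H^4$. It is unique up to rotations of $S^2$.
\item The rotations can be chosen so that $\Phi(x,y)=F_x(y)$ is a smooth embedding of $\R\times S^2$, and $\Phi^*g$ has the form (\ref{nf}). The map $\Phi$ depends smoothly on any parameters in $g$. For $s\geq 1$, it tends to the inclusion in $C^s$ as $g\to\bar g$ in $C^{s+5}$.
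\item The foliation and the five scalars $\hat\Psi_I$ are independent of the identification of the space-time with the background, for identifications close to the given one. They are also unchanged by conformal rescaling. The only remaining tetrad freedom is a spin of $m$ and a boost which is constant on each leaf.
\end{enumerate}
\end{prop}

\pf By Lemma 1 we may replace $g$ by $r^{-2}g$. We let $x$ range over a slightly larger rectangle on which $\bar w\neq0$.

Let $\G(F,g)$ be the list of left hand sides in (\ref{cond}). To define it, first choose null normals $l',n'$ normalized by $d(u+v)(l')=1$, with 1-form $\zeta'$. Then boost them by the solution of
\begin{equation}
\Delta\lambda=-D^a\zeta'_a,\qquad \av\lambda=0. \label{boost}
\end{equation}
If $F\in H^4$, then $\Sigma,l',n',\lambda\in H^3$ and $\sigma\in H^2$. By (\ref{harm}), $D^aD^b\sigma_{ab}$ contains only multipoles $\ell\geq2$. Hence $\G$ takes values in
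\[
H^3(\text{trace-free symmetric tensors})\times (L^2_{\ell\geq2})^2\times\mathbb{R}^9 .
\]
It is built from compositions with $F$, algebraic operations in the algebras $H^2$ and $H^3$, and bounded linear maps. It is therefore a $C^s$ function of $(F,g)\in H^4\times C^{s+5}$.

We supplement $\G$ with
\[
\mu(F)=(\av{F_M},\av{y\times F_S})\in\mathbb{R}^2\times\mathbb{R}^3 .
\]
A variation of $F$ at $\iota_x$ consists of a normal displacement $\xi^A(y)$ and a tangential field $\eta^a(y)$. The latter only reparametrizes the sphere. Together with (\ref{disp}), this gives
\begin{gather*}
\delta\Sigma_{ab}=2[D_{(a}\eta_{b)}]^{TF},\qquad
\delta(D^aD^b\sigma_{ab}(\nu))=-\tfrac12\Delta(\Delta+2)(\nu^A\xi_A),\\
\delta\beta_a(\nu)=-\tfrac32\bar wD_a(\nu^A\xi_A),\qquad
\delta w=\xi^A\partial_A\bar w+\bar wD^a\eta_a,\qquad
\delta\mu=(\av\xi,\av{y\times\eta}).
\end{gather*}
This system is triangular. The $\ell\geq2$ parts of $\eta$ and $\xi$ are mapped isomorphically onto the first two factors of the target. The $\ell=1$ part of $\xi$ is determined by the six dipoles of $\beta$. The even $\ell=1$ part of $\eta$ is then determined by the three dipoles of $w$. Both of these steps use $\bar w\neq0$. Finally, $\delta\mu$ determines the mean of $\xi$ and the odd $\ell=1$ part of $\eta$.

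The derivative of $(\G,\mu)$ is thus an isomorphism, uniformly in $x$. By the implicit function theorem, the equations $\G=0$, $\mu=(x,\tau)$ have a locally unique solution $F(g;x,\tau)$ for small $\tau$ and $g-\bar g$. The derivative is still invertible at this solution, so the solution is a $C^s$ function of $(g,x,\tau)$ for $g\in C^{s+5}$ and every $s$.

Put $F_x=F(g;x,0)$. For $Q$ near the identity, Lemma 1 and local uniqueness give
\begin{equation}
F_x\circ Q=F(g;x,\tau(Q)),\qquad \tau(Q)=\av{Q^{-1}y\times(F_x)_S}. \label{rot}
\end{equation}
On the background, the derivative of $\tau(Q)$ at the identity is $\frac23$ times the standard isomorphism $so(3)\to\mathbb{R}^3$. Hence $\tau(Q)$ covers a fixed neighbourhood of zero for all $g$ near $\bar g$. This proves part 1.

For regularity we use the parameter trick (cf.\ \cite{ang}). Evaluating (\ref{rot}) at a fixed point $y_0$ gives
\[
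\Phi(x,Qy_0)=F(g;x,\tau(Q))(y_0).
\]
The right hand side is $C^s$ in $(g,x,Q)$, and $Q\mapsto Qy_0$ is a submersion. So $\Phi$ is jointly $C^s$ in $(g,x,y)$. In particular it is $C^1$-close to the inclusion, and is an embedding. The condition $\Sigma_{ab}=0$ gives the form (\ref{nf}), proving part 2.

By Lemma 1, a change of identification or of conformal factor carries RW spheres to RW spheres with the same $\hat\Psi_I$. By part 1, these are the leaves constructed from the transformed metric. This proves part 3. \qed

The identification gauge freedom has now been reduced to a relabelling $x\to x'(x)$ of the leaves and a rigid rotation $y\to Q(x)y$ of each. The background itself has this freedom. Under it, $\Omega$, $q$, $b$ and the Weyl scalars transform covariantly, at finite amplitude and hence at each order of perturbation theory. We refer to
\begin{equation}
\W=\left(\alpha(l),\ \alpha(n),\ \beta(l),\ \beta(n),\ w-\av w,\ w^*\right)
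\end{equation}
as the non-spherical Weyl scalars. They vanish in the background, so $\delta\W$ is strictly gauge invariant by the Stewart-Walker lemma \cite{SW}.

Some hypothesis on $\bar\Psi_2$ is needed. If it vanishes on an open set, the background there is locally conformal to Minkowski space with its standard spheres. Translates of these spheres satisfy every conformally invariant condition that they do, and uniqueness fails.

We now linearize. By (\ref{ds}) and (\ref{harm}), the conditions (\ref{cond}) become
\begin{equation}
e_A=0\quad(\ell\geq2),\qquad B^E_A=0=W\quad(\ell=1). \label{lin}
\end{equation}
For $\ell\geq2$ this is the RW gauge. So (\ref{dict}) and Lemma 2 express the scalars in GS variables, and for these multipoles the formulae hold even if $\bar\Psi_2$ vanishes.

\subsection{Odd perturbations}

Here the leaves are not displaced, and the tetrad is that of \cite{nolan}. With $o_A=r^{-2}k_A$, equations (\ref{da})--(\ref{BO}) give the odd parity scalars of that paper, up to conventions and one coefficient. The coefficient of $k_A$ in $\delta\Psi_1$ and $\delta\Psi_3$ appears as $4$ in the arXiv version of \cite{nolan}. This is the value of $L-2$ for $\ell=2$.

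The 2-form $do$ is determined by $\delta w^*$. For $\ell\geq2$, (\ref{BO}) then gives
\begin{equation}
(L-2)o_A=4B^O_A+\nabla^B(do)_{AB}. \label{oinv}
\end{equation}
For $\ell=1$, all the scalars depend only on $do$. They determine $o_A$ up to a gradient, which is the effect of a rotation $Q(x)$.

\subsection{Even perturbations}

Combining (\ref{W}) with the divergence of (\ref{BE}) gives
\begin{equation}
6W+4\nabla^AB^E_A=(L-2)\nabla^Ae_A-(K+\tfrac12L)p . \label{key}
\end{equation}

Let $\ell\geq2$, so that $e_A=0$. By (\ref{da}), $\delta\Psi_0$ and $\delta\Psi_4$ determine the trace-free part of $p_{AB}$. Then (\ref{BE}) determines $\nabla_Ap$, and (\ref{key}) determines $(K+\frac12L)p$. These fix $p$ unless $K+\frac12L$ vanishes identically.

\begin{definition}
The rectangle $\R$ is exceptional of degree $\ell\geq2$ if $K\equiv-\frac12\ell(\ell+1)$ on $\R$. Equivalently, $r^2\bar\Psi_2\equiv\frac1{12}(\ell-1)(\ell+2)$ on $\R$.
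\end{definition}

An exceptional region is locally conformal to $AdS_2\times S^2$. No region with $\bar\Psi_2<0$, and no region of a Schwarzschild-de Sitter space-time, is exceptional.

Now let $\ell=1$. Since $Z_{ab}=0$, every even perturbation has the form (\ref{modes}). The generator $\xi^AY\partial_A+\kappa Y^a\partial_a$ acts by
\begin{gather}
p_{AB}\to p_{AB}+2\nabla_{(A}\xi_{B)}+2\kappa\bar q_{AB},\quad e_A\to e_A+\xi_A+\nabla_A\kappa,\quad \phi\to\phi+\xi^A\partial_A\ln r-\kappa, \label{dip}\\
B^E_A\to B^E_A-\tfrac32\bar w\xi_A,\qquad W\to W+\xi^A\partial_A\bar w-2\bar w\kappa. \nonumber
\end{gather}
So (\ref{lin}) fixes the gauge algebraically and completely. The right hand sides of (\ref{dip}) with
\begin{equation}
\xi_A=\frac{2B^E_A}{3\bar w},\qquad \kappa=\frac{W+\xi^A\partial_A\bar w}{2\bar w} \label{comp}
\end{equation}
are gauge invariant dipole variables, which complete the GS set.

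The even dipole of $\delta\W$ vanishes in this gauge, but the perturbation need not. For example, $p_{AB}dx^Adx^B=a(u)du^2$ with $e_A=\phi=0$ is trace-free and divergence-free, and so satisfies (\ref{lin}). For $a\neq0$ it is neither pure gauge nor a conformal rescaling. We have proved the following.

\begin{prop}
For $\ell\geq2$, the gauge invariant scalars $\delta\W$ on $\R$ determine $k_A$. They also determine the conformally invariant combination $k_{AB}-kg_{AB}$, unless $\R$ is exceptional of degree $\ell$. In that case, exactly the constant multiples of $\bar q_{AB}$ in $p_{AB}$ are undetermined. For $\ell=1$, the scalars determine the odd perturbation up to gauge. If $\bar\Psi_2\neq0$, the even dipole is described by the invariants (\ref{dip}), (\ref{comp}), and does not contribute to $\delta\W$.
\end{prop}

\section{Recovery of the metric}

Proposition 2 shows that the Weyl scalars miss the conformal factor and the even dipole. Both can be read off from the Cotton tensor
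\[
J_{\nu\rho\sigma}=\nabla^\mu C_{\mu\nu\rho\sigma}=\nabla_\rho P_{\nu\sigma}-\nabla_\sigma P_{\nu\rho},\qquad P_{\mu\nu}=\tfrac12(R_{\mu\nu}-\tfrac16Rg_{\mu\nu}).
\]
In general relativity this is given by first derivatives of the stress-energy tensor, and it vanishes for Einstein metrics. For a metric of the form (\ref{nf}), put $J_{ABa}=J(E_A,E_B,\partial_a)$. We need only its trace and its even dipole:
\begin{equation}
\J=\left(q^{AB}J_{ABa},\ \av{J_{ABa}D^ay^i}\right).
\end{equation}

\begin{lemma}
Let $f_{AB}=-[E_A,E_B]$, which is tangent to the spheres. Then
\begin{equation}
J_{ABa}=\av w\left[\tfrac34\left(q_{AB}q^{CD}\partial_aq_{CD}-\partial_aq_{AB}+f_{ABa}\right)+\tfrac12q_{AB}\partial_a\ln\Omega\right]+\cdots, \label{cot}
\end{equation}
where the omitted terms are linear in $\W$ and its first derivatives.
\end{lemma}

\pf The conformal transformation law is $J_{\nu\rho\sigma}=\Omega^{-1}\hat\nabla^\mu(\Omega\hat C_{\mu\nu\rho\sigma})$. Let $\omega$ and $\epsilon$ be the $\hat g$-area forms of the tangent and normal planes of the spheres. By (\ref{psi}), $\hat C-\av wT$ is linear in $\W$, where
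\[
T_{\mu\nu\rho\sigma}=\tfrac32(\omega_{\mu\nu}\omega_{\rho\sigma}-\epsilon_{\mu\nu}\epsilon_{\rho\sigma})-\tfrac12(\hat g_{\mu\rho}\hat g_{\nu\sigma}-\hat g_{\mu\sigma}\hat g_{\nu\rho}).
\]
The only non-zero components $T_{\mu ABa}$ are $T_{bABa}=\frac12q_{AB}\gamma_{ab}$. Since $\partial_a\av w=0$, differentiating the factor $\Omega\av w$ gives the term in $\partial_a\ln\Omega$.

Next, the Koszul formula gives
\[
\Theta_{CDa}:=\hat g(\hat\nabla_{E_C}\partial_a,E_D)=\tfrac12(\partial_aq_{CD}+f_{CDa}).
\]
Hence
\[
\hat\nabla^\mu T_{\mu ABa}=-\tfrac32\epsilon^C{}_A(\hat\nabla_{E_C}\epsilon)(E_B,\partial_a)=\tfrac32\epsilon^C{}_A\epsilon_B{}^D\Theta_{CDa}=\tfrac32(q_{AB}\Theta^C{}_{Ca}-\Theta_{BAa}),
\]
which supplies the remaining terms. \qed

To compare $\Phi^*g$ with a spherical metric, we must use up the rotations $Q(x)$. The odd $\ell=1$ part of $b_A$ is an $so(3)$-valued 1-form on $\R$, which transforms under these rotations as a connection. By parallel transport along one edge of $\R$ and then along the lines of constant $u$, we arrange that its $v$ component vanishes everywhere and its $u$ component vanishes on that edge. We call this the axial gauge, and assume it from now on. The required rotation is close to the identity when $g$ is close to $\bar g$.

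Define the spherically symmetric metric
\begin{equation}
g_0=r_0^2(q_0+\gamma),\qquad q_0=\av q,\qquad \ln r_0=\av{\ln\Omega}.
\end{equation}
With $\lambda$ the boost (\ref{boost}), computed for $\Phi^*g$, let
\[
U=(q-q_0,\ b,\ \ln(\Omega/r_0),\ \lambda).
\]
This has no $\ell=0$ part. Treating $\lambda$ as an independent variable, put
\[
\D(U)=\left(\W,\ \J,\ D^aD^b\sigma_{ab}(l),\ D^aD^b\sigma_{ab}(n),\ D^a\zeta_a\right).
\]
Then $\D(0)=0$. Let $\D'$ be the linearization at $U=0$, with $g_0$ held fixed. We write $\|\cdot\|_s$ for the $C^s$ norm on $\R\times S^2$.

\begin{lemma}
Suppose that $\bar\Psi_2\neq0$ on $\R$ and that $\R$ is not exceptional. For each $s$, there are $s_1$ and $C$ such that
\[
\|U\|_s\leq C\|\D'U\|_{s_1}
\]
for all $U$ in axial gauge with no $\ell=0$ part, and all $g_0$ sufficiently close to $\bar g$ in $C^{s_1+6}$.
\end{lemma}

\pf We expand in harmonics and use Lemmas 2 and 3 on the background $g_0$, with curvature $K_0$. Call a quantity known if it is obtained from the harmonic coefficients of $\D'U$ by a bounded number of differentiations and line integrations on $\R$, with coefficients bounded by a fixed power of $\ell$.

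For odd parity, $do$ is known from (\ref{dw}). If $\ell\geq2$, then $o_A$ is known from (\ref{oinv}). If $\ell=1$, it is known by integrating $do$ in the axial gauge.

For even parity and $\ell\geq2$, the linearization of $D^aD^b\sigma_{ab}(\nu)$ is $-\frac12L(L-2)\nu^Ae_AY$, so $e_A$ is known. The trace-free part of $p_{AB}$ is known from (\ref{da}), $\nabla_Ap$ from (\ref{BE}), and $(K_0+\frac12L)p$ from (\ref{key}). Since $\R$ is not exceptional and $K$ is bounded, there are $c>0$ and points $x_\ell\in\R$ with $|K(x_\ell)+\frac12L|\geq 2c$ for all $\ell\geq2$. The bound holds for $K_0$ with $c$ in place of $2c$. Thus $p(x_\ell)$ is known, and so $p$ is known by integration.

For even parity and $\ell=1$, the term in $e_A$ drops out of (\ref{key}). As $K_0+1$ is bounded away from zero, $p$ is known. By (\ref{cot}), the dipole entry of $\J$ shows that
\[
\tfrac34\left(p\,q_{0AB}-p_{AB}+(de)_{AB}\right)+\tfrac12\phi\,q_{0AB}
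\]
is known. Its trace-free symmetric and antisymmetric parts give $p_{AB}$ and $de$. Then (\ref{BE}) gives $e_A$.

For every $\ell\geq1$, the trace entry of $\J$ shows that $\frac34p+\phi$ is known, and hence so is $\phi$. Lastly, the linearization of $D^a\zeta_a$ is $\Delta\lambda$ plus a differential expression in $\delta q$ and $b$. So $\lambda$ is known.

It remains to sum the series. Repeated integration by parts on $S^2$ shows that the harmonic coefficients of $\D'U$, with any fixed number of $x$-derivatives, are bounded by $C\ell^{-N}\|\D'U\|_{s_1}$. Here $N$ can be made as large as we please by increasing $s_1$. The $C^s$ norms of the normalized harmonics grow polynomially in $\ell$, so the estimate follows. \qed

This estimate loses derivatives, so the inverse function theorem does not apply to $\D$. We use interpolation instead.

\begin{prop}
Suppose that $\bar\Psi_2\neq0$ on $\R$.
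\begin{enumerate}
\item If $\R$ is not exceptional, then for each $s\geq0$ there are $s_1,s_2,\varepsilon,C$ such that every metric with $\|g-\bar g\|_{C^{s_2}(\mathcal{U})}<\varepsilon$ satisfies
\begin{equation}
\|\Phi^*g-g_0\|_s\leq C\left(\|\W\|_{s_1}+\|\J\|_{s_1}\right). \label{main}
\end{equation}
In particular, $\Phi^*g$ is exactly spherically symmetric if $\W=\J=0$.
\item If $\R$ is exceptional, there are metrics converging to $\bar g$ in $C^\infty$ which have $\W=\J=0$ on $\R\times S^2$, but are not spherically symmetric there.
\end{enumerate}
\end{prop}

\pf For part 1, take $s_1$ from Lemma 4. By Proposition 1, we can choose $s_2$ so that $\|U\|_{s_1+6}$ and $\|g_0-\bar g\|_{s_1+6}$ tend to zero with $\varepsilon$.

Each entry of $\D(U)$ is a smooth pointwise function of $U$ and its derivatives up to third order, possibly followed by averaging against $D^ay^i$ or subtraction of the mean. These last operations are linear and bounded in every $C^s$ norm. By Taylor's theorem, $\D(U)-\D'U$ is obtained by applying them to a sum of products of two derivatives of $U$. Each factor has order at most three, and the coefficients are bounded in $C^{s_1}$. Therefore
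\[
\|\D(U)-\D'U\|_{s_1}\leq C\sum_{a+b\leq s_1+6}\|U\|_a\|U\|_b\leq C\|U\|_0\|U\|_{s_1+6}.
\]
The last step uses the standard interpolation inequality $\|U\|_a\leq C\|U\|_0^{1-a/N}\|U\|_N^{a/N}$, with $N=s_1+6$.

On the RW foliation, the last three entries of $\D(U)$ vanish. Lemma 4 now gives
\[
\|U\|_s\leq C\left(\|\W\|_{s_1}+\|\J\|_{s_1}\right)+C\|U\|_{s_1+6}\|U\|_0 .
\]
For small $\varepsilon$, the last term is absorbed on the left. Since $\|\Phi^*g-g_0\|_s\leq C\|U\|_s$, we obtain (\ref{main}).

For part 2, let $K\equiv-L/2$ on $\R$. For a function $\psi$ on $S^2$, consider
\begin{equation}
g=r^2e^{6\psi}\left(e^{-2\psi}\bar q+\gamma\right). \label{ex}
\end{equation}
This is conformal to the product $\bar q+e^{2\psi}\gamma$. On the spheres of constant $x$, we therefore have $\sigma=\alpha=\beta=w^*=0$ and
\[
3w=1-\Delta\psi-\tfrac12Le^{2\psi}.
\]
Put $e^{2\psi}=(2c/L)e^{2z}$, where $c$ is a positive constant. Then $w$ takes the constant value $(1-c)/3$ if
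\begin{equation}
\Delta z+c(e^{2z}-1)=0. \label{mf}
\end{equation}

Equation (\ref{mf}) has the solution $z=0$ for all $c$. At $c=L/2$, its linearization on axisymmetric functions is $\Delta+L$. This is Fredholm of index zero, with kernel spanned by the Legendre polynomial $P_\ell(y^3)$. The $c$-derivative of the linearization maps $P_\ell$ to $2P_\ell$, which is not in the range. These are the hypotheses of the Crandall-Rabinowitz theorem on bifurcation from a simple eigenvalue \cite{CR}. It gives a curve of solutions with $z=tP_\ell+o(t)$ and $c\to L/2$ as $t\to0$. By elliptic regularity, $\psi\to0$ in $C^\infty$.

For these solutions, the spheres of constant $x$ are RW spheres and $\W=0$. Formula (\ref{cot}) then has no omitted terms, and gives
\[
J_{ABa}=w\,q_{AB}\left(-\tfrac32\partial_a\psi+\tfrac12\partial_a(3\psi)\right)=0.
\]
The Weyl tensor of (\ref{ex}) is of type $D$, with spacelike principal plane tangent to these spheres. If $g$ were spherically symmetric, they would be its orbits and $\Psi_2$ would be constant on them. But $\Psi_2=-\frac12wr^{-2}e^{-6\psi}$ is not constant on them for small $t\neq0$. \qed

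The conformal factor in (\ref{ex}) is adapted from the Riemannian conformally product metrics with divergence-free Weyl tensor of Derdzi\'nski \cite{der}.

\begin{corr}
Under the hypotheses of part 1 of Proposition 3, the following hold.
\begin{enumerate}
\item If $g$ is an Einstein metric, then $\|\Phi^*g-g_0\|_s\leq C\|\W\|_{s_1}$.
\item For a smooth one-parameter family of metrics through $\bar g$, the perturbations of $g_0$, $\W$ and $\J$ up to any given order determine those of $\Phi^*g$ up to the same order.
\end{enumerate}
\end{corr}

\pf Part 1 holds because $J=0$. For part 2, suppose that two families have the same data, and consider the lowest order at which their Taylor coefficients of $U$ differ. The difference at that order is in axial gauge, has no $\ell=0$ part and is annihilated by $\D'$. It vanishes by Lemma 4. \qed

\section{Conclusions}

The gauge invariance of the five Weyl scalars found in \cite{nolan} for odd linear perturbations extends to both parities and to finite amplitude. The obstruction found there for even parity is avoided by letting the perturbed metric select its own spheres. This is done by equations posed on each sphere separately, with no integration in time or radius. Following Szekeres \cite{szek}, one may then interpret $\Psi_0,\Psi_4$ as transverse waves, $\Psi_1,\Psi_3$ as longitudinal waves and $\Psi_2$ as the Coulomb field, relative to an invariantly defined pair of radial null directions.

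The boost invariant combinations $|\Psi_0\Psi_4|^{1/2}$, $\Psi_2$ and $|\Psi_1\Psi_3|^{1/2}$ were proposed in \cite{nolan} for setting boundary conditions. They now become exact scalar fields on the perturbed space-time. Proposition 3 shows that the full list $\W$, together with $\J$, controls the whole non-spherical part of the metric. In vacuum, $\W$ suffices.

Our results apply to compact regions on which $\bar\Psi_2\neq0$, and so exclude a regular centre. We have not optimized the number of derivatives in (\ref{main}), or tracked the constants near a singularity or at infinity. We have also not shown that two non-spherical metrics with the same $g_0$, $\W$ and $\J$ coincide at finite amplitude. Corollary 1 establishes this to all orders of perturbation theory.

\end{document}
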